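# The Strategic Topology on Information Structures: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bergemann, Morris and Veiel (2024) state that their approximate common knowledge topology is the coarsest topology on information structures in which equilibrium outcomes are continuous. We show that this statement is false. We give short proofs of two corrected versions, each valid on the whole space of information structures. If approximate obedience is required after every recommendation, the coarsest topology asks for approximate common knowledge that beliefs are close, both about the state and about arbitrary finite marks attached to types. At finite connected information structures this gives back the original notion of convergence. If approximate obedience is defined as in the original paper, the coarsest topology is the weak topology.

## 1 Introduction

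### 1.1 Motivation and Results

When do two descriptions of the players' information lead to nearly the same predictions in every game? The email game of Rubinstein (1989) suggests that agreement of many orders of belief is not enough, and that something like common knowledge is needed. Theorem 1 of Bergemann, Morris and Veiel (2024), henceforth BMV, proposes an exact answer for common priors on the universal type space. It says that an *approximate common knowledge* (ACK) topology is the coarsest one in which the outcomes of belief-invariant Bayes correlated equilibria are continuous.

We do not prove that theorem as stated, because it is false. Suppose that a binary state is announced publicly with probability $w$. The resulting information structures have the same support for all $w\in(0,1)$, and so their ACK distance is zero. Yet a player who must guess the state does better when $w$ is larger. Adding weak convergence to the definition does not repair the theorem (Section 3.3).

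The correct statement depends on the meaning of approximate obedience. The gain from disobeying a recommendation can be measured *conditional* on receiving it, or *weighted* by its probability. BMV define the weighted notion, while their argument suggests the conditional one. We settle both cases, for any finite numbers of players and states and with no restriction on information structures.

1. With conditional obedience, the coarsest topology is the *marked ACK topology* (Theorem 1). Convergence in it implies convergence in BMV's distance. The converse holds when the limit is finite and connected (Proposition 3).
2. With weighted obedience, the coarsest topology is the weak topology (Theorem 2). Under BMV's own definitions, ACK convergence is thus neither sufficient nor necessary for convergence of outcomes.

The proof of Theorem 1 dispenses with three constructions in BMV's argument.

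- There is no infection argument. Each player may guarantee that play looks as it should, and the event that all the guarantees are given and are correct is automatically evident.
- There is no iterated scoring rule. One report of a whole hierarchy is scored against the others' reports, and a contraction inequality shows that it is nearly truthful.
- There is no continuous extension of decision rules. This saving comes from the corrected definition, which supplies the rule to be used on the nearby structure.

Beyond textbook analysis and probability, we use only the universal type space and Nash's existence theorem for finite games. We do not examine BMV's results on denseness and information design.

### 1.2 Alternative Topologies and Related Literature

Monderer and Samet (1996) and Kajii and Morris (1998) characterize continuity of equilibrium payoffs by common belief on fixed spaces of states or types. Kambhampati (2025) connects their results. These papers and BMV hold play fixed on an evident event and let the remaining types reoptimize, following Monderer and Samet (1989). So do we. BMV is the closest work, and we know of no other proof or correction of its main theorem. Our references to it are to the arXiv version of November 2024.

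Dekel, Fudenberg and Morris (2006) and Gossner and Mertens (2020) elicit hierarchies with scoring rules. Combining a scoring rule with a binary action is BMV's idea. Our metric on hierarchies is the discounted Kantorovich metric of van Breugel and Worrell (2005). Testing closeness against all finite markings resembles the frames of Chen, Di Tillio, Faingold and Xiong (2017) and the local-global convergence of graphs in Hatami, Lovász and Szegedy (2014). Our existence argument is a compactness argument in the tradition of Hart and Schmeidler (1989) and Stinchcombe (2011).

Weak convergence is known to govern ex ante approximate equilibrium (Engl, 1995) and values of zero-sum games (see Gensbittel, Pęski and Renault, 2022). Theorem 2 extends this to BMV's interim notion. Its proof uses a crude form of the bound on contagion in Kajii and Morris (1997). It also uses a random threshold, like the one Varghese and Lynch (1996) use for coordinated attack.

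## 2 Model

### 2.1 Setting and Base Game

There are $n$ players, a finite set of states $\Theta$ and a full support prior $\mu$. A *base game* $\mathcal G$ has finite action sets $A_i$ and payoffs $u_i:A\times\Theta\to[-M,M]$. Multiplying payoffs by a positive constant only rescales the tolerances below. We therefore ignore the bound $M$ when constructing games.

For probability measures on a compact metric space, $W(\lambda,\lambda')$ is the least expected distance between random points with laws $\lambda$ and $\lambda'$. This Kantorovich distance metrizes weak convergence. Products carry the sum of the metrics, and $\Theta$ carries the $0$–$1$ metric. For a $0$–$1$ metric, $W$ is the total variation distance. We write $\mathcal L(x)$ for the law of $x$. Statements about random variables hold almost surely.

### 2.2 Information Structures

Let $\mathcal T_i$ be the space of player $i$'s belief hierarchies with the product topology. By Mertens and Zamir (1985), it is compact and metrizable, and there is a homeomorphism $\tau_i\mapsto\tau_i^*$ onto $\Delta(\Theta\times\mathcal T_{-i})$. The $m$-th order belief of $\tau_i$ is the marginal of $\tau_i^*$ on the state and the others' first $m-1$ orders.

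Let $\Omega=\Theta\times\prod_i\mathcal T_i$. An *information structure* is a $P\in\Delta(\Omega)$ with marginal $\mu$ under which, for each $i$, the law of $(\theta,\tau_{-i})$ given $\tau_i$ is $\tau_i^*$. The set of information structures is $\mathcal P$. We use the following metric. All lemmas are proved in the Appendix.

**Lemma 1.** *There are metrics $d_i$ inducing the product topology on $\mathcal T_i$ such that*
$$d_i(\tau_i,\tau_i')=\tfrac1{2n}\,W(\tau_i^*,\tau_i'^*).$$

**Definition 1 (Marking).** A *representation* of $P$ is a random $\omega=(\theta,\tau)$ with law $P$, together with finitely valued signals $s_i$, such that $(\theta,\tau_{-i})$ has law $\tau_i^*$ given $\mathcal F_i$. Here $\mathcal F_i$ is the $\sigma$-algebra generated by $(\tau_i,s_i)$. A *marking* of $P$ by a finite set $A=\prod_iA_i$ is a representation together with $\mathcal F_i$-measurable marks $a_i\in A_i$.

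Signals may thus correlate the marks, but they do not change hierarchies. Let $b_i$ be the law of $(\theta,a_{-i})$ given $\mathcal F_i$. The *marked state* is
$$z=(\theta,\tau,a,b)\in Z_A:=\Omega\times A\times\prod_i\Delta(\Theta\times A_{-i}).$$
We give $A$ the $0$–$1$ metric and each $\Delta(\Theta\times A_{-i})$ the total variation metric. The resulting metric on the compact space $Z_A$ is denoted by $d$.

### 2.3 Solution Concept

A *decision rule* is a measurable map $\sigma:\Omega\to\Delta(A)$. It is *belief-invariant* if its marginal $\sigma_i$ on $A_i$ depends only on $\tau_i$. Up to null sets, these are exactly the conditional laws of $a$ given $\omega$ in markings. To obtain a marking from a rule, take $s_i=a_i$. The *outcome* is the law of $(a,\theta)$.

In a marking by the actions of $\mathcal G$, player $i$'s *regret* is
$$\rho_i=\max_{\alpha\in A_i}\mathbb E\big[u_i(\alpha,a_{-i},\theta)-u_i(a,\theta)\mid\mathcal F_i\big].$$
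For any rule $\sigma$, her *weighted gain* from playing $\alpha'$ when told $\alpha$ is
$$g^\sigma_{i\alpha\alpha'}(\tau_i)=\int\sum_{a_{-i}}\sigma(\alpha,a_{-i}\mid\theta,\tau)\,\big[u_i(\alpha',a_{-i},\theta)-u_i(\alpha,a_{-i},\theta)\big]\,d\tau_i^*.$$

**Definition 2 (Approximate Equilibrium).** A belief-invariant rule $\sigma$ is a *conditional $\varepsilon$-BIBCE* if all regrets are at most $\varepsilon$ when $s_i=a_i$. It is a *weighted $\varepsilon$-BIBCE* if all weighted gains are at most $\varepsilon$.

For $\varepsilon=0$, both give belief-invariant Bayes correlated equilibrium (BIBCE). By averaging over signals, any marking with regrets at most $\varepsilon$ induces a conditional $\varepsilon$-BIBCE.

BMV's Definition 3 is the weighted notion. We read its strict inequality as weak, since otherwise no rule is $0$-obedient. Their Lemma 2 has approximately obedient rules put probability zero on bad reports, which calls for the conditional notion.

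## 3 Main Result

### 3.1 The Approximate Common Knowledge Topologies

We first recall BMV's definition. Fix any metric $d_\Pi$ for the topology of $\Omega$. Let $\operatorname{supp}_\varepsilon(P)$ be the union of the open $\varepsilon$-balls of positive $P$-probability. It contains the $\varepsilon$-neighborhood of the support and lies in its $2\varepsilon$-neighborhood. Put
$$\hat T_\varepsilon(P,P')=\operatorname{supp}_\varepsilon(P)\cap\operatorname{supp}_\varepsilon(P').$$
For $F\subseteq\Omega$ with projections $F_{-i}$ on $\Theta\times\mathcal T_{-i}$, let
$$B^p(F)=\{\omega\in F:\tau_i^*(F_{-i})\ge p\text{ for all }i\},\qquad C^p(F)=\bigcap_m[B^p]^m(F).$$
For Borel $F$ these sets are analytic, so their probabilities are defined. Nothing below changes if projections are replaced by sections at $\tau_i$.

The *ACK distance* $d^{ACK}(P,P')$ is the infimum of the $\varepsilon$ for which $C^{1-\varepsilon}(\hat T_\varepsilon(P,P'))$ has probability at least $1-\varepsilon$ under both $P$ and $P'$. BMV take the topology generated by its balls, and identify convergence with $d^{ACK}(P^k,P)\to0$.

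An event $E$ in a representation is *$p$-evident* if $\Pr(E\mid\mathcal F_i)\ge p$ on $E$ for every $i$. We need two facts relating this notion to $C^p$.

**(C1)** If $E$ is $p$-evident and $\omega\in F$ on $E$, then $P(C^p(F))\ge\Pr(E)$.

Indeed, on $E$ we have $\tau_i^*(F_{-i})\ge\Pr(E\mid\mathcal F_i)\ge p$. So $\omega\in B^p(F)$ on $E$, and we can iterate.

**(C2)** If $F\subseteq\Theta\times\prod_iV_i$ with $V_i$ Borel, there are Borel sets $E_i\subseteq V_i$ such that $C^p(F)\subseteq\Theta\times\prod_iE_i$ and $\tau_i^*(\Theta\times E_{-i})\ge p$ for all $\tau_i\in E_i$.

To see this, let $V_i^0=V_i$ and $V_i^{m+1}=\{\tau_i\in V_i^m:\tau_i^*(\Theta\times V^m_{-i})\ge p\}$, and take $E_i=\bigcap_mV_i^m$.

We now give the corrected definition.

**Definition 3 (Marked ACK Topology).** Let $z$ be the marked state of a marking of $P$, and let $\varepsilon>0$. Then $U(z,\varepsilon)$ is the set of $P'\in\mathcal P$ that have a marking by the same set, with marked state $z'$, such that

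1. $W(\mathcal L(z),\mathcal L(z'))\le\varepsilon$; and
2. on some $(1-\varepsilon)$-evident event of probability at least $1-\varepsilon$, the point $z'$ is within $\varepsilon$ of the support of $\mathcal L(z)$.

A set is open in the *marked ACK topology* if, for each of its points $P$, it contains a finite intersection of such sets.

Condition 2 says that, with high probability, there is approximate common knowledge that beliefs are close to beliefs that occur under $P$. Condition 1 keeps track of how likely those beliefs are. The definition makes no reference to games. By compactness, the topology does not depend on the choice of metrics.

### 3.2 Continuity of Equilibrium Outcomes

Fix one of the two notions of obedience. Let $\mathcal O^\varepsilon(\mathcal G,P)$ be the set of $\varepsilon$-BIBCE outcomes, and let $\mathcal O_\varepsilon(\mathcal G,P)$ be its open Euclidean $\varepsilon$-neighborhood. Following BMV, put
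$$d^*(P,P'\mid\mathcal G)=\inf\{\varepsilon:\ \mathcal O^0(\mathcal G,P)\subseteq\mathcal O_\varepsilon(\mathcal G,P'),\ \ \mathcal O^0(\mathcal G,P')\subseteq\mathcal O_\varepsilon(\mathcal G,P)\}.$$
Call the sets $\{P':d^*(P,P'\mid\mathcal G)<\varepsilon\}$ *strategic balls*. A topology *generates continuity of equilibrium outcomes* if all strategic balls are open. BMV's Theorem 1 says that the ACK topology is the coarsest such topology.

### 3.3 Counterexamples

There are two players and two equally likely states, $0$ and $1$.

**Example 1 (The ACK topology does not generate continuity).** Under $P_w$, the state is announced publicly with probability $w$, and otherwise nothing is learned. The structures $P_{1/3}$ and $P_{2/3}$ have the same four-point support. By (C1), $d^{ACK}(P_{1/3},P_{2/3})=0$.

Pay player 1 for guessing the state. In a BIBCE under $P_{2/3}$ she is right with probability $5/6$. Under $P_{1/3}$, no belief-invariant rule makes her right with probability above $2/3$. So the strategic distance is positive under either notion of obedience. This contradicts BMV's sufficiency result, their Proposition 4.

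Balls with other centers do not save the theorem. Take a metric $d_\Pi$ in which each slice $\{\theta\}\times\mathcal T$ has diameter below $1/6$, as BMV's definition permits. For $\varepsilon\ge1/6$, the set $\hat T_\varepsilon$ is always $\Omega$. For $\varepsilon<1/6$, an event has probability at least $1-\varepsilon$ under $P_{1/3}$, or under $P_{2/3}$, exactly when it contains all four points. Hence $d^{ACK}(P,P_{1/3})=d^{ACK}(P,P_{2/3})$ for every $P$, and no ACK-open set separates the two structures.

**Example 2 (Weak convergence does not imply ACK convergence).** Take a path with vertices $0,\dots,k+1$. Even vertices are types of player 1 and odd vertices are types of player 2. Each edge is drawn with probability $1/(2k)$, and each player sees her own endpoint. The state is $0$ on the edge $\{0,1\}$ and $1$ on the other edges. With the remaining probability, state $0$ is announced publicly. Let $P^k\in\mathcal P$ be the induced law of the state and hierarchies.

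By induction on $m$, every vertex $l>m\geq 1$ has the same first $m$ orders of belief as under common knowledge of state $1$. So $P^k$ converges weakly to $P_1$, the structure in which the state is always announced.

For all small $\varepsilon<1/2$, no point of $\operatorname{supp}_\varepsilon(P_1)$ has a player with first-order belief $1/2$. Apply (C2) with $p=1-\varepsilon$ and with $V_i$ the set of types whose first-order belief is not $1/2$. Vertex $1$ is excluded. Vertex $l+1$ puts probability at least $1/2$ on vertex $l$, so all later vertices are excluded too. Thus $P^k(C^{1-\varepsilon}(\hat T_\varepsilon(P_1,P^k)))\le1/2$, and $d^{ACK}(P_1,P^k)$ is bounded away from zero.

**Example 3 (Weak and ACK convergence together do not suffice under conditional obedience).** Let $\bar P=\sum_{k\ge1}2^{-k}P^k$. Put $Q^k=\frac12P^k+\frac12\bar P$ and $Q=\frac12P_1+\frac12\bar P$. Then $Q^k\to Q$ weakly. All these structures have the same support as $\bar P$, so $d^{ACK}(Q^k,Q)=0$.

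Let each player attack or wait. Waiting pays $0$. Attacking pays $0$ if the state is $1$ and the other player attacks, and $-1$ otherwise. Under $Q$ there is a BIBCE in which both attack with probability $1/4$: they attack when state $1$ is common knowledge.

Now take a conditional $\varepsilon$-BIBCE under $Q^k$, with $\varepsilon<1/2$. By belief invariance, a type who sometimes attacks must put probability above $1/2$ on the event that the state is $1$ and the other's type sometimes attacks. This rules out the types sure of state $0$, and vertex $1$ of every path. By induction it rules out every vertex. So nobody attacks, and $d^*(Q,Q^k\mid\mathcal G)$ does not tend to zero.

### 3.4 Main Result

**Theorem 1.** *With conditional obedience, the marked ACK topology is the coarsest topology on $\mathcal P$ that generates continuity of equilibrium outcomes.*

For sufficiency, we view an equilibrium under $P$ as a marking. A nearby marking of $P'$ is nearly obedient on an evident event, and we let the players reoptimize elsewhere. For necessity, we turn a marking of $P$ into an equilibrium of a game in which players report their part of the marked state and may guarantee the result.

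We use three more lemmas. The first lets players reoptimize. With empty $E_i$, it shows that a BIBCE always exists.

**Lemma 2 (Completion).** *Fix a marking $a$ of $P$ by the actions of $\mathcal G$, and events $E_i\in\mathcal F_i$. One can add signals $\hat a_i\in A_i$ such that:*

1. *given $\mathcal F_i$, the signal $\hat a_i$ is independent of $(\omega,s)$;*
2. *$\hat a_i=a_i$ on $E_i$;*
3. *player $i$'s regret in the marking $\hat a$ is zero off $E_i$, and on $E_i$ it is at most $\rho_i+4M\Pr(\bigcup_jE_j^c\mid\mathcal F_i)$.*

The second provides the reporting game. An action in it is a triple $(r_i,a_i,\beta_i)$, consisting of a reported hierarchy, a mark, and a reported belief on $\Theta\times A_{-i}$. A marking by such actions has a *reported* marked state $y=(\theta,r,a,\beta)\in Z_A$. It also has a *true* marked state $z\in Z_A$, formed from the marks $a$ in the same representation.

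**Lemma 3 (Reporting).** *For every finite $A$ and $\eta>0$, there are $\delta>0$ and a base game $\mathcal H$ with actions of this form such that, for every $P\in\mathcal P$:*

1. *for $q\in\{1,\infty\}$, if all regrets in $\mathcal H$ have $L^q$ norm at most $\delta$, then $\|d(y,z)\|_q\le\eta$;*
2. *every marking by $A$ extends, with $z$ unchanged, to a marking by the actions of $\mathcal H$ with zero regrets.*

The third reduces continuity to approximating one equilibrium at a time. It holds for both notions of obedience. A *transfer set* for $(\mathcal G,P)$ is a set
$$\{P':\operatorname{dist}(\nu,\mathcal O^{\varepsilon+\eta}(\mathcal G,P'))<\eta\},\qquad \varepsilon\ge0,\quad\eta>0,\quad\nu\in\mathcal O^\varepsilon(\mathcal G,P).$$

**Lemma 4 (Reduction).** *The space $\mathcal P$ is weakly compact. Every strategic ball for $\mathcal G$ that contains $P$ contains the intersection of a weak neighborhood of $P$ with finitely many transfer sets for $(\mathcal G,P)$.*

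**Proposition 1 (Sufficiency).** *With conditional obedience, every strategic ball is open in the marked ACK topology.*

*Proof.* Since $W(P,P')\le W(\mathcal L(z),\mathcal L(z'))$, every weak neighborhood of $P$ contains a set $U(z,\eta)$. By Lemma 4, it remains to show the same for transfer sets.

Let $z$ be the marked state of a conditional $\varepsilon$-BIBCE under $P$, with outcome $\nu$. Regret is a function of $(a_i,b_i)$ and is $4M$-Lipschitz in $b_i$. It is therefore at most $\varepsilon$ throughout the support of $\mathcal L(z)$.

Let $\eta<1$ and $P'\in U(z,\eta)$, with marks $a'$, regrets $\rho_i'$ and evident event $E$. On $E$ we have $\rho_i'\le\varepsilon+4M\eta$. So $E$ is contained in each of the events
$$E_i=\{\rho_i'\le\varepsilon+4M\eta\ \text{ and }\ \Pr(E\mid\mathcal F_i)\ge1-\eta\}\in\mathcal F_i.$$
Lemma 2 gives a marking of $P'$ with regrets at most $\varepsilon+8M\eta$ that agrees with $a'$ on $E$. Its outcome is within $2\eta$ of $\nu$ in total variation. Hence any transfer set built from $\nu$ and $\varepsilon$ contains $U(z,\eta)$ for small $\eta$. ∎

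**Proposition 2 (Necessity).** *With conditional obedience, if $z$ is a marked state of $P$ and $\varepsilon>0$, then $U(z,\varepsilon)$ contains a strategic ball centered at $P$.*

*Proof.* Put $\eta=\varepsilon/3$ and take $\mathcal H$ and $\delta$ from Lemma 3. Extend the given marking to one with zero regrets in $\mathcal H$. Its reported state $y$ satisfies $d(y,z)\le\eta$. So every point of the finite support $Y$ of $\mathcal L(y)$ is within $\eta$ of the support of $\mathcal L(z)$.

Form $\mathcal G$ from $\mathcal H$ by giving each player a further choice $c_i\in\{0,1\}$. Let $E$ be the event that the reported state lies in $Y$ and every $c_j$ equals $1$. This event is determined by the state and the actions. Player $i$ receives
$$(\text{her payoff in }\mathcal H)-c_i\mathbf 1_{E^c}.$$
Thus choosing $c_i=1$ is a guarantee of $E$. The extended marking, with all $c_i=1$, incurs no penalty and so induces a BIBCE of $(\mathcal G,P)$. Call its outcome $\nu$.

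Choose $0<\delta'\le\min(\delta,\eta)$ so small that every outcome within $\delta'$ of $\nu$ has two properties. It gives $E$ probability at least $1-\eta$, and its reported state $y'$ satisfies $W(\mathcal L(y),\mathcal L(y'))\le\eta$.

Suppose $d^*(P,P'\mid\mathcal G)<\delta'$. Then $P'$ has a conditional $\delta'$-BIBCE with such an outcome. Let $z'$ be its true marked state and $\rho_i^{\mathcal H}$ its regrets in $\mathcal H$. Player $i$ can switch to her best action in $\mathcal H$ together with $c_i=0$. Therefore
$$\rho_i^{\mathcal H}+c_i\Pr(E^c\mid\mathcal F_i)\le\delta'.$$
Both terms are nonnegative. The bound on the second shows that $E$ is $(1-\eta)$-evident. The bound on the first and Lemma 3 give $d(y',z')\le\eta$.

On $E$ we have $y'\in Y$, so $z'$ is within $2\eta$ of the support of $\mathcal L(z)$. The triangle inequality through $y$ and $y'$ gives $W(\mathcal L(z),\mathcal L(z'))\le3\eta$. Hence $P'\in U(z,\varepsilon)$. ∎

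By Proposition 1, the marked ACK topology contains all strategic balls. By Proposition 2, each of its open sets is a union of finite intersections of strategic balls. This proves Theorem 1. It also shows that each $U(z,\varepsilon)$ is a neighborhood of $P$.

## 4 Relation to the Original Distance

With conditional obedience, BMV's condition is always necessary for convergence, and it is sufficient at some limits. Call $P$ *finite* if its support is finite. Call it *connected* if any two points of its support are joined by a chain in the support in which consecutive points share some player's type.

**Proposition 3.** *Let $P^k,P\in\mathcal P$.*

1. *If $P^k\to P$ in the marked ACK topology, then $P^k\to P$ weakly and $d^{ACK}(P^k,P)\to0$.*
2. *If $P$ is finite, the converse holds.*
3. *If $P$ is finite and connected, then $P^k\to P$ in the marked ACK topology if and only if $d^{ACK}(P^k,P)\to0$.*

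Example 3 shows that finiteness cannot be dropped from part 2. Example 1 shows that connectedness cannot be dropped from part 3.

*Proof.* (1) Use constant marks. Condition 1 of Definition 3 gives weak convergence. Fix $\varepsilon>0$. Our metric and $d_\Pi$ are uniformly equivalent. So for large $k$, condition 2 gives a representation of $P^k$ with a $(1-\varepsilon)$-evident event of probability at least $1-\varepsilon$ on which $\omega\in\hat T_\varepsilon(P,P^k)$. By (C1), $P^k(C^{1-\varepsilon}(\hat T_\varepsilon))\ge1-\varepsilon$.

Next cover the support of $P$ by finitely many open $\varepsilon$-balls centered in it. For large $k$, each has positive $P^k$-probability. Then $P(\hat T_\varepsilon)=1$, and (C1) gives $P(C^{1-\varepsilon}(\hat T_\varepsilon))=1$.

(2) By Theorem 1 and Lemma 4, it suffices to show that $P^k$ eventually lies in any given transfer set. Let $\sigma$ be a conditional $\varepsilon$-BIBCE under $P$, with outcome $\nu$. Let $S_i$ be the finite set of $i$'s types under $P$, and let $\phi_i:\mathcal T_i\to S_i$ be a measurable nearest-point map. The rule $\sigma'(\theta,\tau)=\sigma(\theta,\phi(\tau))$ is belief-invariant. It is locally constant at each point of the support of $P$, so its outcome under $P^k$ tends to $\nu$.

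Under $\sigma'$, the regret of type $\tau_i$ after a recommendation $\alpha$ of positive probability is
$$\max_{\alpha'}g^{\sigma'}_{i\alpha\alpha'}(\tau_i)\big/\sigma_i(\alpha\mid\phi_i(\tau_i)).$$
By the portmanteau theorem, this is continuous in $\tau_i$ at points of $S_i$, where it is at most $\varepsilon$. Given $\eta>0$, it is thus at most $\varepsilon+\eta$ on an open set $V_i\supseteq S_i$.

For large $k$, the inequalities defining $d^{ACK}(P,P^k)$ hold at some $\varepsilon_k\le\eta$ so small that $\hat T_{\varepsilon_k}\subseteq\Theta\times\prod_iV_i$. Apply Lemma 2 to the sets $E_i$ from (C2). This gives a conditional $(\varepsilon+\eta+4M\eta)$-BIBCE under $P^k$ whose outcome is within $\eta$ of that of $\sigma'$ in total variation. As $\eta$ is arbitrary, the claim follows.

(3) Suppose $d^{ACK}(P^k,P)\to0$. Any weak limit point $P'$ lies in $\mathcal P$ and is carried by the support of $P$. There, $P'(\omega)/P(\omega)=P'(\tau_i)/P(\tau_i)$ for every $i$. By connectedness the ratio is constant, so $P'=P$. By compactness $P^k\to P$ weakly, and part 2 applies. The other direction is part 1. ∎

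## 5 Alternative Formulation: Weighted Obedience

We now take BMV's definition of obedience literally. A type may then be told to make a costly mistake, provided this happens rarely. This allows contagion to be stopped at a random step.

**Theorem 2.** *With weighted obedience, the weak topology is the coarsest topology on $\mathcal P$ that generates continuity of equilibrium outcomes.*

By Example 2, some ACK ball is not weakly open. So BMV's Theorem 1 fails for every choice of $d_\Pi$.

*Proof.* **Necessity.** Fix $\eta>0$ and take $\mathcal H$ from Lemma 3 with constant marks. In a weighted $\delta'$-BIBCE, $\mathbb E\rho_i$ is at most $\delta'$ times the number of $i$'s actions. For small $\delta'$, Lemma 3 with $q=1$ therefore puts the law of $(\theta,r)$ within $\eta$ of the underlying information structure. Now fix a BIBCE of $(\mathcal H,P)$. If $d^*(P,P'\mid\mathcal H)$ is small enough, $P'$ has a weighted $\delta'$-BIBCE whose law of $(\theta,r)$ is within $\eta$ of the law under this BIBCE. Then $W(P,P')\le3\eta$.

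**Sufficiency.** By Lemma 4, we must show that transfer sets are weak neighborhoods of $P$. Let $\sigma$ be a weighted $\varepsilon$-BIBCE under $P$, with outcome $\nu$.

*Step 1: obedience on average.* We claim that for every $\gamma>0$, each $P'$ weakly near $P$ has a belief-invariant rule $\sigma'$ with outcome within $\gamma$ of $\nu$ and
$$\int\sum_{i,\alpha,\alpha'}(g^{\sigma'}_{i\alpha\alpha'}-\varepsilon)^+\,dP'\le\gamma.$$
For any rule $\pi$ and maps $h_i:\mathcal T_i\to\Delta(A_i)$, let
$$J(P',\pi,h)=\int\Big[\sum_i\|\operatorname{marg}_{A_i}\pi(\omega)-h_i(\tau_i)\|_1+\sum_{i,\alpha,\alpha'}(g^\pi_{i\alpha\alpha'}(\tau_i)-\varepsilon)^+\Big]dP'.$$
Both $J$ and the outcome are Lipschitz in $(\pi,h)\in L^1(P')$, with constants depending only on the game. Both are weakly continuous in $P'$ when $\pi$ and $h$ are continuous.

We have $J(P,\sigma,(\sigma_i)_i)=0$, and continuous maps are dense in $L^1(P)$. So we can choose continuous $(\pi,h)$ and a weak neighborhood of $P$ on which $J$ is as small, and the outcome as near to $\nu$, as we wish.

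At each $\omega$, draw $a$ from $\pi(\omega)$. Then replace each $a_i$ using a maximal coupling of its law with $h_i(\tau_i)$. The resulting rule $\sigma'$ has marginals $h_i$, so it is belief-invariant. It differs from $\pi$ by at most $J(P',\pi,h)$ in $L^1(P')$. This proves the claim.

*Step 2: a random threshold.* Fix $\eta>0$ and an integer $K\ge1/\eta$. Let $D_i^0$ be the set of types with some weighted gain above $\varepsilon+\eta$ under $\sigma'$. Define
$$D^m=\bigcup_j\{\omega:\tau_j\in D_j^m\},\qquad D_i^{m+1}=D_i^m\cup\{\tau_i:P'(D^m\mid\tau_i)>\eta\}.$$
Markov's inequality gives $P'(D^0)\le\gamma/\eta$ and $P'(D^{m+1})\le(1+n/\eta)P'(D^m)$. Choose $\gamma\le\eta$ so small that these bounds give $P'(D^K)\le\eta$.

For each $m=0,\dots,K-1$, apply Lemma 2 to $\sigma'$ with $E_i=\{\tau_i\notin D_i^m\}$. Call the resulting rule $\sigma^m$. Player $i$'s weighted gains under it are at most
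$$\begin{cases}0&\text{on }D_i^m,\\ 2M&\text{on }D_i^{m+1}\setminus D_i^m,\\ \varepsilon+\eta+4M\eta&\text{outside }D_i^{m+1}.\end{cases}$$
In the last case, her own recommendation is unchanged, and she gives probability at most $\eta$ to a change in the others'.

Each type falls in the middle case for at most one $m$, and weighted gains are linear in the rule. So the belief-invariant rule $\frac1K\sum_m\sigma^m$ is a weighted $(\varepsilon+(1+6M)\eta)$-BIBCE. It agrees with $\sigma'$ outside $D^K$, so its outcome is within $3\eta$ of $\nu$. As $\eta$ is arbitrary, the proof is complete. ∎

## 6 Appendix

### 6.1 Proof of Lemma 1

Let $d_i^0=0$ and $d_i^{m+1}(\tau_i,\tau_i')=\frac1{2n}W^m(\tau_i^*,\tau_i'^*)$. Here $W^m$ is the Kantorovich pseudometric for the cost $\mathbf 1_{\theta\ne\theta'}+\sum_{j\ne i}d_j^m$.

By induction, each $d_i^m$ is a continuous pseudometric. Indeed, adding a compatible metric to the cost bounds $W^m$ by a metric for the weak topology. Also by induction, $d_i^m$ vanishes only if the first $m$ orders of belief agree. This is because a coupling of zero cost matches the states and the others' lower orders.

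The sequence $d_i^m$ increases with $m$, and
$$\max_i\|d_i^{m+1}-d_i^m\|_\infty\le\tfrac12\max_i\|d_i^m-d_i^{m-1}\|_\infty.$$
Its uniform limit $d_i$ is thus a continuous metric satisfying the stated equation. A continuous metric on a compact space induces the topology of that space. ∎

### 6.2 Proof of Lemma 2

Take increasing finite algebras $\mathcal F_i^m$ that generate $\mathcal F_i$, with $a_i$ and $E_i$ measurable in each. Consider the finite Bayesian game in which player $i$ observes $\mathcal F_i^m$ and must play $a_i$ on $E_i$. It has a Nash equilibrium $(\kappa_i^m)_i$. For $\alpha\in A$, put $\kappa^m(\alpha)=\prod_i\kappa_i^m(\alpha_i)$.

Along a subsequence, each of the bounded random variables $\kappa^m(\alpha)$ converges weakly in $L^2$ to some $\kappa(\alpha)$. The limit $\kappa$ is a probability vector depending on $(\omega,s)$. Draw $\hat a$ from it. The marginal of $\kappa$ on $A_i$ is the weak limit of $\kappa_i^m$. It is therefore $\mathcal F_i$-measurable, and it is concentrated on $a_i$ on the event $E_i$. This gives parts 1 and 2.

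Let $L\subseteq E_i^c$ belong to $\mathcal F_i^l$. For $m\ge l$ and all $\alpha_i,\alpha_i'$, equilibrium gives
$$\mathbb E\Big[\mathbf 1_L\sum_{\alpha_{-i}}\kappa^m(\alpha)\big(u_i(\alpha_i',\alpha_{-i},\theta)-u_i(\alpha,\theta)\big)\Big]\le0.$$
The inequality passes to $\kappa$, and then by approximation to every $L\subseteq E_i^c$ in $\mathcal F_i$. So regret is zero off $E_i$.

On $E_i$, the realized gain from any deviation differs from its old value by at most $4M$ times the indicator of $\bigcup_jE_j^c$. By part 1, conditioning on $\hat a_i$ as well as $\mathcal F_i$ does not change expectations of functions of $(\omega,s)$. This gives part 3. ∎

### 6.3 Proof of Lemma 3

We first build a scoring rule on an arbitrary compact metric space $X$. Let $(f_m)_{m\ge1}$ be dense among the continuous functions $X\to[0,1]$. When $x$ occurs, pay the report $\lambda\in\Delta(X)$
$$-\sum_m2^{-m}\big(\lambda(f_m)-f_m(x)\big)^2.$$
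Under a belief $\lambda'$, the expected payment is $-\ell(\lambda,\lambda')$ plus a term free of $\lambda$, where
$$\ell(\lambda,\lambda')=\sum_m2^{-m}\big(\lambda(f_m)-\lambda'(f_m)\big)^2.$$

The function $\ell$ is continuous and vanishes only on the diagonal. Given $\gamma>0$, compactness yields $K>0$ with $W\le\gamma+K\ell$. It also yields a finite set of reports such that every belief has a report with $\ell\le\gamma/K$. Allow only these reports. Then a report $\lambda$ with regret $\rho$ under the belief $\lambda'$ satisfies
$$W(\lambda,\lambda')\le2\gamma+K\rho.\tag{1}$$

Take $\gamma=\eta/(3n+3)$. In $\mathcal H$, player $i$ receives the sum of two such scores. The belief $r_i^*$ is scored against $(\theta,r_{-i})\in\Theta\times\mathcal T_{-i}$. The belief $\beta_i$ is scored against $(\theta,a_{-i})$, with the $0$–$1$ metric on $\Theta\times A_{-i}$. Her own mark does not affect her payoff. Let $K$ be the largest of the constants above, and put $\delta=\gamma/K$.

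(1) The regret in each score is at most $\rho_i$. So inequality (1) gives $W(\beta_i,b_i)\le2\gamma+K\rho_i$.

Let $D=\sum_jd_j(\tau_j,r_j)$, and let $\lambda_i$ be the law of $(\theta,r_{-i})$ given $\mathcal F_i$. Given $\mathcal F_i$, the variables $(\theta,\tau_{-i})$ and $(\theta,r_{-i})$ couple $\tau_i^*$ with $\lambda_i$. By Lemma 1 and inequality (1),
$$2n\,d_i(\tau_i,r_i)\le W(\tau_i^*,\lambda_i)+W(\lambda_i,r_i^*)\le\mathbb E[D\mid\mathcal F_i]+2\gamma+K\rho_i.$$
Summing over $i$ and taking norms gives $2\|D\|_q\le\|D\|_q+3\gamma$. As $D$ is bounded, $\|D\|_q\le3\gamma$. Hence $\|d(y,z)\|_q\le3\gamma+3n\gamma=\eta$.

(2) On the given representation, apply Lemma 2 with empty $E_i$ to the game with the first score alone. This adds optimal reports $r_i$. By part 1 of that lemma, each $b_i$ is unchanged. Let $\beta_i$ be a best report given $b_i$. All regrets are then zero. ∎

### 6.4 Proof of Lemma 4

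Let $Q\in\Delta(\Omega\times A)$ have marginal $\mu$ on $\Theta$. It is the joint law of an information structure and a BIBCE exactly when
$$\int\mathbf 1_{a_i=\alpha}\,h(\tau_i)\big[f(\theta,\tau_{-i})-\tau_i^*(f)\big]\,dQ=0,$$
$$\int\mathbf 1_{a_i=\alpha}\,h(\tau_i)\big[u_i(\alpha',a_{-i},\theta)-u_i(a,\theta)\big]\,dQ\le0$$
for all $i,\alpha,\alpha'$, all continuous $f$ and all continuous $h\ge0$. The integrands are continuous, so these $Q$ form a weakly compact set. Taking singleton action sets shows that $\mathcal P$ is compact. In general, the correspondence $P\mapsto\mathcal O^0(\mathcal G,P)$ has a compact graph and so is upper hemicontinuous.

Let $P$ lie in the strategic ball with center $P^\circ$ and radius $t$. Choose $\varepsilon<t$ at which both inclusions defining $d^*(P^\circ,P\mid\mathcal G)$ hold, and put $\eta=(t-\varepsilon)/3$. The open set $\mathcal O_\varepsilon(\mathcal G,P^\circ)$ contains $\mathcal O^0(\mathcal G,P)$. It therefore contains $\mathcal O^0(\mathcal G,P')$ for all $P'$ in a weak neighborhood of $P$.

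Choose a finite $\eta$-net in $\mathcal O^\varepsilon(\mathcal G,P)$. Suppose that $P'$ also lies in the transfer set, with parameters $\varepsilon$ and $\eta$, of each point of the net. Then
$$\mathcal O^0(\mathcal G,P^\circ)\subseteq\mathcal O_\varepsilon(\mathcal G,P)\subseteq\mathcal O_{\varepsilon+2\eta}(\mathcal G,P').$$
Hence $d^*(P^\circ,P'\mid\mathcal G)\le\varepsilon+2\eta<t$. ∎
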